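# The reach of representative sets: a kernelization dichotomy for Boolean MinCSP

Claude

*Autonomous unpublished manuscript*

## Abstract

Representative sets for linear matroids give polynomial kernels for cut problems such as Almost 2-SAT, but it has been hard to predict which problems the method can handle. We settle this for MinCSP(Γ) over every finite Boolean constraint language Γ, parameterized by the number $k$ of violated constraints. We identify a simple condition on relations, which we call being *guarded*. Apart from trivial cases, MinCSP(Γ) has a randomized polynomial kernel if all relations are guarded with respect to the all-zero tuple, all with respect to the all-one tuple, or each with respect to every one of its own tuples. In all other cases it has no polynomial compression unless NP ⊆ coNP/poly. Every nontrivial positive case follows from representative sets and cut covering.

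We also exhibit a language of two relations that has a kernel of size $k^{O(\log k)}$ but, under the same assumption, no polynomial compression. Finally, we show that the exponents in the known kernel for Edge Dominating Set, with $O(k^2)$ vertices and $O(k^3)$ edges, cannot be improved.

## 1 Introduction

The matroid method of Kratsch and Wahlström [KW20] encodes the cuts of a graph in a linear matroid and then uses a rank bound to discard most of the input. It gave the first polynomial kernel for Almost 2-SAT, among other problems. Wahlström [Wah24] extended the method to delta-matroids. He also pointed out that its successes are scattered, since each one depends on finding a suitable algebraic encoding.

Recent results concern individual problems. Vertex Multiway Cut has a kernel of size $k^{O(\log k)}$ [ESW26], the kernel for Almost 2-SAT has been derandomized [KK26], and Directed Feedback Vertex Set has no polynomial kernel unless NP ⊆ coNP/poly [D26a, D26b]. Here we determine the reach of the method over a whole class of problems.

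Let Γ be a finite set of Boolean relations. An instance of MinCSP(Γ) is a multiset of constraints over Γ together with an integer $k$. The *cost* of an assignment is the number of constraints it violates, and the task is to decide whether some assignment has cost at most $k$. Vertex Cover, $d$-Hitting Set, Edge Bipartization and Almost 2-SAT are all special cases.

The classical complexity and approximability of these problems were classified in [Cre95, KSTW01], and their fixed-parameter tractability by Kim, Kratsch, Pilipczuk and Wahlström [KKPW23]. Kernelization dichotomies are known when the parameter is instead the number of true variables [KW10, KMW16]. To our knowledge, none was known for MinCSP.

**Our results.** We give the kernelization dichotomy for Boolean MinCSP. We then show that one of the hard languages has a quasi-polynomial kernel. Lastly, we answer negatively the question on Edge Dominating Set restated in [Wah24].

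### 1.1 The dichotomy

We identify a tuple with its set of true coordinates. All relations are assumed nonempty, since an unsatisfiable constraint only lowers the budget. A *gate* $(A,B)$ is the condition
$$S\cap A\neq\emptyset\ \Longrightarrow\ B\subseteq S,$$
where $A$ and $B$ may overlap or be empty. A *negative clause* $N$ is the condition $N\not\subseteq S$. The *twist* of a relation $R$ by a set $\alpha$ is $R\Delta\alpha=\{S\Delta\alpha:S\in R\}$.

**Definition 1.** A relation is *guarded* if it has one of the following forms.

- **(G1)** A conjunction of positive unit clauses and negative clauses.
- **(G2)** A conjunction of one gate $(A,B)$ and negative clauses, each of which meets $A$ or contains $B$.

A relation $R$ is *dually guarded* if its twist by the set of all coordinates is guarded. It is *locally guarded* if $R\Delta\alpha$ is guarded for every $\alpha\in R$.

A language has a property if all its relations do.

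**Theorem 1.** *Let Γ be a finite Boolean language. If Γ is 0-valid, 1-valid, guarded, dually guarded or locally guarded, then MinCSP(Γ) has a randomized polynomial kernel. Otherwise it has no polynomial compression unless NP ⊆ coNP/poly.*

For example, all 2-clauses are locally guarded, and so is the constraint that at most one of $r$ literals is true. On the other hand, take the two unit clauses together with either of
$$(a\to b)\wedge(b\to c)\wedge(c\to d),\qquad (a=b)\wedge(c=d)\wedge(\neg a\vee\neg c).$$
Both languages are fixed-parameter tractable [KKPW23], and both fall on the negative side of Theorem 1.

Once the definition is in place, the positive half is a short extension of the argument for Digraph Pair Cut in [KW20]. Most of the work lies in showing that nothing else can be kernelized.

### 1.2 A language of intermediate complexity

For some languages, our lower bound merges $t$ instances at a cost of $t^{o(1)}$ in the parameter, rather than the usual $(\log t)^{O(1)}$. The next result explains why. Let
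$$\Gamma_0=\{\,y\wedge(u\to v),\ \ \neg(a\wedge b)\wedge\neg(c\wedge d)\,\}.$$

**Theorem 2.** *MinCSP(Γ₀) has a randomized kernel of size $k^{O(\log k)}$, but no polynomial compression unless NP ⊆ coNP/poly.*

So even for a cut problem given by a fixed finite language, a quasi-polynomial kernel need not be improvable to a polynomial one.

### 1.3 Edge Dominating Set

This problem asks for at most $k$ edges whose endpoints cover all edges of a graph. It has a kernel with $O(k^2)$ vertices and $O(k^3)$ edges [XKP13]. Wahlström [Wah24] lists improving either bound as a long-open problem where delta-matroids might help.

**Theorem 3.** *Let $\varepsilon>0$. Unless NP ⊆ coNP/poly, Edge Dominating Set has no compression to $O(k^{3-\varepsilon})$ bits, and no kernel with $O(k^{2-\varepsilon})$ vertices and output parameter $O(k)$.*

**Structure of the paper.** Section 2 collects the results we use. Section 3 gives the polynomial kernels. Section 4 develops the lower-bound constructions, and Section 5 shows that they cover all remaining languages. Sections 6 and 7 prove Theorems 2 and 3, and Section 8 concludes.

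## 2 Preliminaries

### 2.1 Boolean relations

A relation is *0-valid* or *1-valid* if it contains the all-zero or the all-one tuple, respectively. It is *Horn* if it is closed under intersection, and *dual Horn* if it is closed under union. It is *bijunctive* if it is closed under coordinatewise majority, or equivalently is given by a 2-CNF formula. It is *IHS-B−* if it is a conjunction of positive unit clauses, implications $x\to y$ and negative clauses. A coordinate is *frozen* if it has the same value in all tuples. We write NAND for $\neg(x\wedge y)$.

We say that Γ *defines* $R$ if $R$ is an existentially quantified conjunction of constraints over Γ, whose arguments may be variables or constants. Post's lattice gives the following [Pos41, CKZ08].

**Fact 1.** *If Γ is neither Horn nor dual Horn, it defines $x\ne y$. If it is moreover not bijunctive, it defines $x\oplus y\oplus z=0$. If Γ is Horn but not IHS-B−, it defines $(x\wedge y)\to z$.*

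A relation is *2-monotone* if it has a DNF consisting of at most one all-positive term and at most one all-negative term. A relation that is both 0-valid and 1-valid is 2-monotone exactly when it is a gate.

**Fact 2** [Cre95, KSTW01]. *MinCSP(Γ) is in P if Γ is 0-valid, 1-valid or 2-monotone. It is NP-hard otherwise.*

**Fact 3.** *Given a 2-CNF formula and $k$, in polynomial time we can find an assignment violating $k^{O(1)}$ clauses, or conclude that every assignment violates more than $k$.*

For Fact 3, use the $15^kn^{O(1)}$ algorithm of [RO09] when $k\le\log n$, and the $O(\log^2 n)$-approximation of [KPRT97] otherwise.

### 2.2 Representative sets and cut covering

In the *gammoid* of a digraph with a given source set, the rank of a vertex set $W$ is the minimum size of a vertex cut from the sources to $W$. Cuts may contain sources and vertices of $W$. A linear representation can be computed in randomized polynomial time [Mar09]. In a matroid, $Y$ *extends* $I$ if the two sets are disjoint and their union is independent.

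**Fact 4** (representative sets [Lov77, Mar09]). *Let $q$ be constant, and let $\mathcal Y$ be a family of $q$-sets in a represented matroid of rank at most $r$. In polynomial time we can find a subfamily of size at most $\binom rq$ such that every set extended by a member of $\mathcal Y$ is extended by a member of the subfamily.*

**Fact 5** (cut covering [KW20]). *Given a digraph with terminal set $X$, in randomized polynomial time we can find a digraph on $O(|X|^3)$ vertices with the same minimum vertex cut size from $X'$ to $X\setminus X'$, for every $X'\subseteq X$.*

All our randomized algorithms err with probability at most $2^{-2n}$ on inputs of length $n$. This is achieved by working over a sufficiently large field.

### 2.3 Lower bounds

A *compression* is a kernelization whose output may be an instance of any fixed language. An *OR-composition* takes $t$ instances of an NP-hard problem, each of length at most $s$. In polynomial time it outputs one instance that is positive exactly when some input is. The inputs may be assumed to agree on polynomially bounded quantities, such as their budget or number of variables.

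**Fact 6** [DvM14, BJK14]. *If a problem has an OR-composition with output parameter $t^{1/d+o(1)}s^{O(1)}$, then it has no compression to $O(k^{d-\varepsilon})$ bits for any $\varepsilon>0$, unless NP ⊆ coNP/poly.*

This also excludes randomized compressions with the error bound above, since their random bits can be fixed as advice. We call Γ *incompressible* if a polynomial compression of MinCSP(Γ) implies NP ⊆ coNP/poly.

## 3 Kernels for guarded relations

A *guarded instance* has a variable set $V$, a budget $k$, *ordinary* constraints of form (G2), and $p$ *exceptional* constraints of arbitrary form. All arities are at most a constant $q$. One variable $s$ is always true, so assignments are sets $S$ with $s\in S\subseteq V$. A *solution* is an assignment of cost at most $k$.

A constraint of form (G1) with positive units $P$ becomes ordinary if we use the gate $(\{s\},P)$ and add $s$ to each clause. Repeating a variable within a constraint preserves (G2).

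**Lemma 1.** *A guarded instance can be compressed in randomized polynomial time to an instance of size $(k+p)^{O(1)}$ of a language in NP.*

*Proof.* Let $T$ be the set of variables of the exceptional constraints. Let $g(S)$ be the number of ordinary constraints whose gate is violated by $S$, and put
$$\kappa(S)=g(S)+(k+1)|T\setminus S|,\qquad L=k+(k+1)|T|.$$
Call $S$ *closest* if $\kappa(S)\le L$ and $\kappa(S')>\kappa(S)$ for all assignments $S'\subsetneq S$.

**Claim 1.** *Every inclusion-minimal solution is closest.*

Let $S$ be such a solution, so $\kappa(S)\le L$. Suppose that $S'\subsetneq S$ and $\kappa(S')\le\kappa(S)$. Since $g(S)\le k$, we get $S'\cap T=S\cap T$ and $g(S')\le g(S)$. In particular, the exceptional constraints are unaffected.

Consider an ordinary constraint that $S'$ violates while satisfying its gate $(A,B)$. One of its clauses lies in $S'$. That clause meets $A$ or contains $B$, and either way $B\subseteq S'$. Hence $S$ also violates the constraint while satisfying its gate. So $S'$ costs no more than $S$, a contradiction. ◇

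**Claim 2.** *Given a family of nonempty sets of at most $q$ variables, we can find a subfamily of size $O((L+1)^q)$ such that every closest set containing a member of the family contains a member of the subfamily.*

Add $k+1$ gates $(\{s\},\{x\})$ for each $x\in T$, so that $\kappa$ counts violated gates. Build a digraph with $L+1$ copies of each variable and one vertex per gate. The vertex of a gate $(A,B)$ has arcs from all copies of variables in $A$ and to all copies of variables in $B$. Each variable $x$ also has a sink $x^*$, with arcs from the copies of $x$. Take the gammoid whose sources are the copies of $s$.

Let $S$ be closest, and let $W$ consist of the copies of variables outside $S$. The gates violated by $S$ cut off $W$ and every $x^*$ with $x\notin S$.

Conversely, let $X$ be any cut to $W$ with $|X|\le\kappa(S)$, and let $S'\subseteq S$ be the set of variables with a copy reachable after deleting $X$. Every variable has a copy outside $X$. Therefore $s\in S'$, and $X$ contains every gate violated by $S'$. As $S$ is closest, $S'=S$ and $X$ consists of exactly these gates. In particular, $X$ cuts off no $x^*$ with $x\in S$.

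It follows that, for a basis $I$ of $W$, the element $x^*$ extends $I$ if and only if $x\in S$. Take the direct sum of $q$ copies of the gammoid. Encode a set $\{x_1,\dots,x_q\}$, with repetitions if needed, by taking $x_i^*$ in copy $i$. The encoding extends the union of the copies of $I$ exactly when the set lies in $S$. Fact 4 now applies. ◇

Perform $k+1$ rounds of marking. In each round, apply Claim 2 to the clauses of the unmarked ordinary constraints. For each clause returned, mark a constraint containing it that was unmarked at the start of the round. Afterwards, delete all clauses from the unmarked ordinary constraints, keeping their gates.

The result is a guarded instance with the same function $\kappa$, and every old solution is still a solution. Conversely, let $S$ be a minimal solution of the new instance. It is closest by Claim 1. If it contained a deleted clause, it would violate a constraint marked in each of the $k+1$ rounds. So $S$ also solves the old instance.

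Let $T'$ consist of $s$ and the variables of the marked and exceptional constraints. All other constraints are now plain gates. Build their digraph as above, with $k+1$ copies of each variable. For $S_0\subseteq T'$, the argument of Claim 2 shows that the following numbers agree when capped at $k+1$:

- the least number of these gates violated by a set $S$ with $S\cap T'=S_0$;
- the minimum cut from the copies of $S_0$ to the copies of $T'\setminus S_0$.

Shrink this digraph by Fact 5, and output it with $k$ and the marked and exceptional constraints. The set $S_0$ is a certificate. ∎

*Proof of the positive half of Theorem 1.* The 0-valid and 1-valid cases are trivial. Lemma 1 covers guarded languages with $p=0$, and dually guarded languages after complementing all variables.

Suppose Γ is locally guarded. Guarded relations are Horn, so $R\Delta\alpha$ is closed under intersection for all $R\in\Gamma$ and $\alpha\in R$. This says that $R$ is closed under majority. Write each constraint as a constant number of 2-clauses and apply Fact 3. We either reject, or obtain an assignment $\varphi$ violating $k^{O(1)}$ constraints.

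Describe every assignment by the set of variables on which it differs from $\varphi$. Each constraint satisfied by $\varphi$ becomes a twist of its relation by one of its tuples, and so is guarded. Declare the other constraints exceptional and apply Lemma 1.

In every case we have a polynomial compression into NP. By Fact 2, either the problem is in P or the output can be reduced back to MinCSP(Γ). ∎

## 4 Lower-bound constructions

In this section Γ is neither 0-valid nor 1-valid.

### 4.1 Gadgets

We use *hard* constraints, which are replaced by $k+1$ copies once the budget $k$ is fixed. When discussing a gadget, we consider only assignments that satisfy its hard constraints. The other constraints are *soft*. Giving a gadget *weight* $w$ means taking $w$ copies of each of its soft constraints.

We may use constants as arguments. To see this, take two variables $z_0,z_1$. For every $R\in\Gamma$ and every tuple of $R$, add the hard $R$-constraint obtained from that tuple by writing $z_0$ for 0 and $z_1$ for 1. This permits $(z_0,z_1)=(0,1)$ and excludes $z_0=z_1$. It permits $(1,0)$ only if all relations are closed under complementation, in which case complementing an assignment preserves its cost.

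We say that Γ *implements* $R$ if some gadget, minimized over its auxiliary variables, has cost 0 on $R$ and cost 1 off $R$. Such relations can be used as soft constraints. Fixing, identifying and projecting away coordinates all preserve implementability.

Both unit clauses are implemented. For the positive one, take a tuple of a relation that is not 0-valid, identify its true coordinates, and fix the others to 0. The negative one is symmetric.

### 4.2 Composition in series

Our first construction chains instances between two constants, in the spirit of [CKPPW14].

**Lemma 2.** *If Γ implements a relation $R$ that is 0-valid and 1-valid but is not a gate, then Γ is incompressible.*

*Proof.* By Fact 2, MinCSP($\{R,x,\neg x\}$) is NP-hard. Choose a non-tuple of $R$, identify its true coordinates, and identify its false coordinates. This gives a binary relation $E$ that contains $00$ and $11$ but not $10$.

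Take $t$ instances with disjoint variables and a common budget $k$. Add variables $c_0,\dots,c_t$ with $c_0=1$ and $c_t=0$. In instance $i$, replace each unit clause $x$ by $E(c_{i-1},x)$ and each $\neg x$ by $E(x,c_i)$. Keep the budget $k$.

Every assignment has $(c_{i-1},c_i)=(1,0)$ for some $i$, and so pays at least the optimum of instance $i$. Conversely, a solution to instance $i$ extends at no cost by making everything before it true and everything after it false. Apply Fact 6 for every $d$. ∎

### 4.3 Selectors and splitters

The remaining constructions use a weighted form of the selection formulas of [KW10].

**Definition 2.** A *selector* of size $N$ and cost $c$ is a gadget with $N$ output variables such that:

1. for each output, some assignment of cost $c$ makes it the only true output;
2. every assignment costs at least $c$, and at least $c+1$ if no output is true.

The size can be reduced by fixing outputs to 0. If Γ defines NAND, the *basic selector* has a soft positive unit on each output and a hard NAND on each pair. Its cost is $N-1$.

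**Lemma 3.** *Suppose Γ defines NAND, and selectors of size $N$ and cost $N^{o(1)}$ can be built in time $N^{O(1)}$. Then Γ is incompressible.*

*Proof.* Take instances $G_1,\dots,G_t$ of 3-Colouring on a common set of $s\ge2$ vertices. Give each vertex a selector with outputs indexed by $[t]\times[3]$. For distinct vertices $u,v$, put a hard NAND between output $(i,a)$ of $u$ and output $(j,b)$ of $v$ if $i\ne j$, or if $i=j$, $a=b$ and $uv\in E(G_i)$.

The budget is the total cost of the selectors, which is $s\,t^{o(1)}$. It can be met exactly when some $G_i$ is 3-colourable. Apply Fact 6 for every $d$. ∎

We build selectors in stages. A stage may become cheaper when the preceding stage fails to select, provided that the saving is bounded.

**Definition 3.** An *$m$-way splitter* of cost $c$ and slack $\lambda$ has inputs $u_1,\dots,u_n$ and $m$ outputs per input, and satisfies:

1. for each input and each of its outputs, some assignment of cost $c$ makes these the only true input and the only true output;
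2. every assignment costs at least $c-\lambda$;
3. if some input is true, the cost is at least $c$, and at least $c+1$ if no output is true.

**Lemma 4.** *Suppose we have $m$-way splitters of slack $\lambda$, with $1,m,\dots,m^{D-1}$ inputs and costs $c_1,\dots,c_D$. Then we have a selector of size $m^D$ and cost $c=\sum_j(\lambda+1)^{D-j}c_j$.*

*Proof.* Fix the first input to 1, and identify the outputs of each splitter with the inputs of the next. Give splitter $j$ weight $w_j=(\lambda+1)^{D-j}$. The first selector property is immediate.

If every splitter has a true output, then each has a true input and the cost is at least $c$. Otherwise, let $j$ be the first splitter without a true output. It and its predecessors have true inputs, so the cost is at least
$$c+w_j-\lambda\sum_{j'>j}w_{j'}=c+1.\qquad ∎$$

### 4.4 Three ways to build a splitter

We need four kinds of relations. Each kind is specified by conditions that all its tuples obey and by tuples that it must contain.

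| Kind | Coordinates | Implies | Contains |
|---|---|---|---|
| double arc | $p,q,u,v$ | $p\to q$, $\ u\to v$ | $0000,\ 1100,\ 0\eta11$ for some $\eta\in\{0,1\}$ |
| triggered arc | $p,q,u,v$ | $\neg(p\wedge q)$, $\ u\to v$ | $0000,\ 1000,\ 0100,\ 0011$ |
| triggered pair | $p,q,u,y$ | $\neg(p\wedge q)$, $\ \neg(u\wedge y)$ | $0001,\ 1001,\ 0101,\ 0010$ |
| anchored arc | $y,u,v$ | $y$, $\ u\to v$ | $100,\ 111$ |

**Lemma 5.** *Suppose Γ defines NAND and implements (a) a double arc, or (b) a triggered arc, or (c) both a triggered pair and an anchored arc. Then Γ is incompressible.*

*Proof.* In each case we build a splitter with $n$ inputs. For (b) and (c), let $\nu=\lceil\sqrt n\rceil$, and name each input $i$ by a distinct pair $(i_1,i_2)\in[\nu]^2$.

**(a)** Let $R$ be the double arc. The outputs are $v_{i,e}$ for $e\in\{0,1\}$. Take a basic selector of weight 2 with outputs $p_{0,0}$ and $p_{0,1}$. Add the soft constraints
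$$R(p_{i-1,e},\,p_{i,e},\,u_i,\,v_{i,e})\qquad(i\in[n],\ e\in\{0,1\}),$$
and a hard NAND on $p_{0,e},p_{n,e}$ for each $e$.

If the selector has no true output, it costs 4. Otherwise it costs 2, and some chain $p_{0,e},\dots,p_{n,e}$ passes from 1 to 0, which violates an $R$-constraint. So the cost is at least 3. At cost exactly 3, only one $R$-constraint is violated, and a true input forces a true output.

To select $(i,e)$, make chain $1-e$ true before position $i$ and false from there on. Make chain $e$ false before position $i$ and equal to $\eta$ from there on. Only constraint $(i,1-e)$ is violated. This is a 2-way splitter of cost 3 and slack 0.

**(b)** Let $R$ be the triggered arc. Take selectors $P,Q$ of weight 2 with outputs indexed by $[\nu]\times\{0,1\}$, and let $c_0$ be their total weighted cost. Add the soft constraints
$$R(P_{i_1,e},\,Q_{i_2,e},\,u_i,\,v_{i,e})\qquad(i\in[n],\ e\in\{0,1\}).$$
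Put a hard NAND on every $P$-output and $Q$-output that do not occur together in one of these constraints.

If a selector has no true output, the cost is at least $c_0+2$. Otherwise some $R$-constraint has its first two arguments true and is violated. At cost exactly $c_0+1$ it is the only violated $R$-constraint, so a true input forces a true output.

To select $(i,e)$, let the selectors choose $(i_1,1-e)$ and $(i_2,1-e)$. Constraint $(i,1-e)$ is violated, constraint $(i,e)$ sees $0011$, and all others see $0000$, $1000$ or $0100$. This is a 2-way splitter of cost $c_0+1$ and slack 0.

**(c)** Fix $\lambda\ge1$ and let $m=2^\lambda$. For each input $i$, take a binary tree of variables $x_{i,\omega}$, indexed by the binary words of length at most $\lambda$. Its root is $u_i$ and its leaves are the outputs.

Call the $2m-2$ nonempty words *positions*, and write $\omega^-$ for the parent of $\omega$. A position $\omega$ *departs from* a leaf word $\beta$ if $\omega^-$ is a prefix of $\beta$ but $\omega$ is not. Exactly $\lambda$ positions depart from each $\beta$.

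Take a selector $C$ indexed by the leaf words. For each position $\omega$, take selectors $P^\omega,Q^\omega$ indexed by $\{0,1,\dots,\nu\}$. Give all of them weight $2m$, and let $c_0$ be their total weighted cost. Add hard NANDs on:

- $C_\beta$ and each of $P^\omega_0,Q^\omega_0$, whenever $\omega$ does not depart from $\beta$;
- $P^\omega_j$ and $Q^\omega_{j'}$, whenever $(j,j')\in[\nu]^2$ names no input.

For each $i$ and each position $\omega$, add a variable $y_{i,\omega}$ and two soft constraints:

- a triggered pair on $(P^\omega_{i_1},Q^\omega_{i_2},u_i,y_{i,\omega})$;
- an anchored arc on $(y_{i,\omega},x_{i,\omega^-},x_{i,\omega})$.

We claim that this is an $m$-way splitter of cost $c=c_0+2m-2$ and slack $\lambda$.

If some selector has no true output, the cost exceeds $c$. Otherwise, fix a true output $C_\beta$. At each position not departing from $\beta$, the two selectors name an input, so a triggered pair is violated. This gives cost at least $c-\lambda$.

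Suppose also that $u_i$ is true. At each departing position $\omega$, the triggered pair of $(i,\omega)$ is violated if $y_{i,\omega}=1$, and its anchored arc is violated otherwise. So the cost is at least $c$. If it equals $c$, no anchored arc at a non-departing position is violated. The whole path from $u_i$ to $x_{i,\beta}$ is then true.

To select $(i,\beta)$, make exactly this path true among the tree variables, and let $C$ choose $\beta$. At departing positions let both selectors choose 0, and elsewhere let them name $i$. Set $y_{i,\omega}=0$ at the departing positions, and set all other $y$-variables to 1. By the table, exactly one constraint is violated per position: the anchored arc of $(i,\omega)$ if $\omega$ departs from $\beta$, and its triggered pair otherwise.

**The recursion.** We now build a selector of size at least $N$ by Lemma 4, using the basic selector for bounded $N$. In (a) and (b), take $D=\lceil\log_2N\rceil$. In (c), take $\lambda=D=\lceil\sqrt{\log_2N}\rceil$, so that $N\le m^D\le N^{1+o(1)}$.

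For large $N$, all auxiliary selectors have size at most $N^{2/3}$, and we build them recursively. If $\sigma(N)$ is the largest cost for sizes up to $N$, then
$$\sigma(N)\le 2^{O(\sqrt{\log N}\,\log\log N)}\,\sigma(N^{2/3}).$$
Summing the exponents over the recursion gives $\sigma(N)=2^{O(\sqrt{\log N}\log\log N)}=N^{o(1)}$. Each call creates $N^{O(1)}$ constraints and makes $N^{o(1)}$ recursive calls, so the running time is polynomial. Lemma 3 completes the proof. ∎

## 5 Completing the dichotomy

### 5.1 Obstructions to being guarded

Let $R$ be a 0-valid conjunction of implications and negative clauses. A coordinate $x$ is *live* if it belongs to some tuple. In that case, let $\bar x$ be the least tuple containing it. There is an *arc* $x\to y$ if $y\in\bar x\setminus\{x\}$.

A set $S$ of live coordinates is *closed* if $\bar x\subseteq S$ for all $x\in S$. Every closed subset of a tuple is a tuple. We consider two *obstructions*.

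- **(O1)** Arcs $a\to b$ and $c\to d$ with $d\notin\bar a$.
- **(O2)** An arc $a\to b$ and a closed set $N\notin R$ with $b\notin N$.

**Lemma 6.** *If $R$ has no obstruction, then it is guarded. If it is also closed under union, then it is a gate on its live coordinates.*

*Proof.* Let $A$ be the set of tails of arcs, and $B$ the set of heads. Without (O1), we have $\bar a=B\cup\{a\}$ for all $a\in A$. So a set of live coordinates is closed exactly when it satisfies the gate $(A,B)$.

Without (O2), every closed non-tuple contains $B$. Take all these sets as negative clauses. For each non-live coordinate $x$, add the clause $\{x\}$ and put $x$ into $A$. This describes $R$ in form (G2).

If $R$ is closed under union, the live coordinates form a tuple, so there are no closed non-tuples. ∎

A Horn relation that is not closed under union defines NAND. Indeed, take tuples $\alpha,\beta$ whose union is not a tuple. Identify the coordinates within $\alpha\setminus\beta$ and within $\beta\setminus\alpha$, and fix the rest to their common values.

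**Lemma 7.** *If Γ is neither 0-valid nor 1-valid, and implements such a relation $R$ with an obstruction, then Γ is incompressible.*

*Proof.* Suppose (O1) holds and $\bar a\cup\bar c\in R$. Fixing all other coordinates to 0 gives a relation that is 0-valid and 1-valid. If it were a gate $(A,B)$, the two arcs would force $a\in A$ and $d\in B$, and hence $d\in\bar a$. So it is not a gate, and Lemma 2 applies.

Suppose (O1) holds and $\bar a\cup\bar c\notin R$. Then NAND is defined and $a\notin\bar c$. Since $a,b\in\bar a$ and $c,d\notin\bar a$, the four coordinates are distinct. The tuples $\emptyset,\bar a,\bar c$ show that the projection to $(a,b,c,d)$ is a double arc. Lemma 5(a) applies.

Finally, suppose (O2) holds but (O1) does not. Every tail implies $b$, so $N$ contains no tail and all its subsets are closed. Take $N$ minimal. Its elements are live, so $|N|\ge2$. Split it into nonempty parts $N_1,N_2$. Both are tuples, and so NAND is defined.

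Use $a,b$ as $u,v$. If $\bar a\cap N=\emptyset$, identify the coordinates of $N_1$ with $p$ and those of $N_2$ with $q$. Otherwise, the projection to $(a,x)$ for $x\in\bar a\cap N$ is the implication relation. In that case, add hard implications from $p$ to $N_1$ and from $q$ to $N_2$.

Either way, the tuples $\emptyset,N_1,N_2,\bar a$ show that we have implemented a triggered arc. Lemma 5(b) applies. ∎

When negation is unavailable, an obstruction in a twist still yields a useful relation.

**Lemma 8.** *Suppose Γ defines NAND and contains a bijunctive IHS-B− relation $R$ that is not locally guarded. Then Γ implements a triggered pair.*

*Proof.* Choose $\alpha\in R$ such that $R\Delta\alpha$ is not guarded. This twist is 0-valid and bijunctive, so Lemma 6 gives an obstruction. For (O1), take the literals $a,\neg b,c,\neg d$. For (O2), the set $N$ contains a negative clause $\{n_1,n_2\}$ of the 2-CNF formula, and we take $n_1,n_2,a,\neg b$. In both cases no two of the literals are complementary.

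Undoing the twist gives literals $\ell_1,\dots,\ell_4$ on the coordinates of $R$ such that:

- no tuple satisfies $\ell_1\wedge\ell_2$ or $\ell_3\wedge\ell_4$;
- each of $\ell_1\wedge\ell_4$, $\ \ell_2\wedge\ell_4$ and $\ell_3$ is satisfied by some tuple.

It follows that no two of the literals are equivalent on $R$, and that none is on a frozen coordinate. In particular, their coordinates are distinct.

Take one soft copy of $R$ and four main variables $x_1,\dots,x_4$. We make $x_j$ force $\ell_j$. For a negative literal, use a hard NAND. For a positive literal, use a hard implication if Γ defines one. The result is then a triggered pair.

If Γ does not define implication, identify $x_j$ with the coordinate of the positive literal $\ell_j$ instead. We check that the four required tuples are still present. Let $J$ be one of $\{4\},\{1,4\},\{2,4\},\{3\}$, and take the least tuple of $R$ satisfying $\ell_j$ for all $j\in J$. As $R$ is IHS-B−, each unfrozen true coordinate of this tuple is implied by a single positive $\ell_j$ with $j\in J$. That implication must be an equivalence, since otherwise a projection of $R$ would define implication. So every positive $\ell_j$ with $j\notin J$ is false in this tuple, as required. ∎

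### 5.2 Proof of the negative half of Theorem 1

Assume that Γ has none of the five properties in the theorem.

**Case 1: Γ is neither Horn nor dual Horn.** Suppose first that it is not bijunctive. By Fact 1 it defines $x_1\oplus x_2\oplus x_3\oplus x_4=e$. Adding the soft unit $\neg e$ implements even parity on four variables. This relation is 0-valid and 1-valid. It is not Horn and hence not a gate, so Lemma 2 applies.

Suppose next that Γ is bijunctive. Hard disequalities implement all twists of its relations. Some twist $R\Delta\alpha$ with $\alpha\in R$ is not guarded, and Lemmas 6 and 7 apply to it.

Complementing all tuples preserves our assumption on Γ. We may therefore assume from now on that Γ is Horn.

**Case 2: Γ is Horn but not IHS-B−.** By Fact 1 we can use the hard constraints $(e\wedge p)\to q$ and $(e\wedge u)\to v$. With the soft unit $e$, they implement $(p\to q)\wedge(u\to v)$. This is not a gate, so Lemma 2 applies.

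**Case 3: Γ is IHS-B−.** For $R\in\Gamma$, let $R^\circ$ be obtained by removing the coordinates frozen to 1. If some $R^\circ$ has an obstruction, Lemma 7 applies. Assume that none does.

Choose $R\in\Gamma$ that is not guarded. By Lemma 6, it has a coordinate $y$ frozen to 1. Also $R^\circ$ has an arc $a\to b$, since otherwise $R$ has form (G1). The projection of $R$ to $(y,a,b)$ is an anchored arc.

*Case 3a: Γ is not bijunctive.* Take three tuples of some relation whose majority is not a tuple. Let $I$ be their common intersection and $I_1,I_2,I_3$ their pairwise intersections. The union of any two $I_j$ satisfies all implications and positive units and lies in a tuple, so it is a tuple. The union of all three is the majority.

Identify the coordinates within each $I_j\setminus I$, fix $I$ to 1, and fix the rest to 0. This defines $\neg(p\wedge q\wedge y)$, and hence NAND. A hard copy of this clause together with a soft anchored arc on $(y,u,v)$ implements a triggered arc. Lemma 5(b) applies.

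*Case 3b: Γ is bijunctive.* We first show that Γ defines NAND. If it does not, every relation is closed under union. By Lemma 6, each is then a gate $(A,B)$ on its unfrozen coordinates. Consider the twist of this gate by one of its tuples $\alpha$.

- If $\alpha\cap A=\emptyset$, the twist is the gate $(A,B\setminus\alpha)$ with clauses $\{a,b\}$ for $a\in A$, $b\in B\cap\alpha$.
- If $B\subseteq\alpha$, the twist is the gate $(B,A\cap\alpha)$ with clauses $\{b,a\}$ for $b\in B$, $a\in A\setminus\alpha$.

Each frozen coordinate becomes a singleton clause, and can be added to the first set of the gate. Thus Γ would be locally guarded, contrary to assumption.

So Γ defines NAND. Lemma 8 gives a triggered pair, and Lemma 5(c) applies. This completes the proof of Theorem 1. ∎

## 6 A quasi-polynomial kernel

We now prove Theorem 2. The relations of Γ₀ are an anchored arc and a triggered pair, and the latter defines NAND. So the lower bound follows from Lemma 5(c).

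For the upper bound, call $y$ the *anchor* of the constraint $y\wedge(u\to v)$. We show that only $k^{O(\log k)}$ constraints can have a false anchor in a minimal solution, and that we can find them by linear programming.

### 6.1 A relaxation of minimal solutions

By Fact 3, we either reject or find an assignment $\varphi$ violating $k^{O(1)}$ constraints. Let $T$ be the set of their variables. Describe assignments by the set $S$ of variables flipped from $\varphi$. Call a variable *rising* if it is false under $\varphi$, and *falling* otherwise.

In terms of $S$, each constraint satisfied by $\varphi$ is a conjunction of negative clauses and implications. We regard the implications as arcs.

- A constraint $c$ of the first type has the clause $\{y_c\}$ for its anchor. It has either one more negative clause or one *inner arc*, whose ends are both rising or both falling.
- A constraint of the second type has at most two *cross arcs*, each from a rising to a falling variable.

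Add a rising variable $s$ that always belongs to $S$, with $k+1$ arcs to each variable of $T$. Let $V$ be the resulting variable set, and put $K=2k+(k+1)|T|+1$.

Let $h:V\to[0,1]$ with $h(s)=1$. For an arc $e=ab$, put $\mu(e)=\max(0,h(a)-h(b))$. For $U\subseteq V$, define
$$\begin{aligned}
\operatorname{in}(U)&=\sum_{ab:\ a\notin U,\ b\in U}h(b),\\
\operatorname{sav}(U)&=\sum_{e\text{ inner, with tail and anchor in }U}\mu(e),\\
\operatorname{tot}(U)&=\sum_{e\text{ with tail in }U}\mu(e)+\sum_{c:\ y_c\in U}h(y_c).
\end{aligned}$$
Here $c$ ranges over the constraints of the first type satisfied by $\varphi$. Call $h$ *feasible* if $\operatorname{tot}(V)\le K$ and, for all $U\subseteq V\setminus\{s\}$,
$$\operatorname{sav}(U)\le\operatorname{in}(U),\qquad \operatorname{tot}(U)\le K\operatorname{in}(U).\tag{1}$$

**Lemma 9.** *The indicator of an inclusion-minimal solution $S$ is feasible.*

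*Proof.* Each violated constraint contributes at most 2 to $\operatorname{tot}(V)$, and the arcs from $s$ contribute at most $(k+1)|T|$. Thus $\operatorname{tot}(V)\le K$. Also $\operatorname{sav}(U)\le k$ for every $U$.

If $S\cap U=\emptyset$, both left sides of (1) vanish. If $S\cap U$ meets $T$, then $\operatorname{in}(U)\ge k+1$ and (1) holds. Otherwise, passing from $S$ to $S\setminus U$ repairs at least $\operatorname{sav}(U)$ constraints and breaks at most $\operatorname{in}(U)$. By minimality the cost must increase. So $\operatorname{in}(U)\ge\operatorname{sav}(U)+1$, which gives (1). ∎

The feasible functions form a polytope, since $\operatorname{sav}$ and $\operatorname{tot}$ are convex and piecewise linear in $h$, while $\operatorname{in}$ is linear. For fixed $h$, both $\operatorname{in}-\operatorname{sav}$ and $K\operatorname{in}-\operatorname{tot}$ are submodular in $U$. We can therefore separate, and hence optimize, over this polytope in polynomial time [GLS88].

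Call $c$ a *candidate* if some feasible $h$ has $h(y_c)=1$. The candidates can be listed in polynomial time.

### 6.2 Counting candidates

The next proof uses a random threshold, as in the usual rounding of cut relaxations.

**Lemma 10.** *There are $K^{O(\log K)}$ candidates.*

*Proof.* Suppose there are $M>0$ candidates. Choose one witness for each, and let $h$ be their average. Then $h$ is feasible, and $h(y_c)\ge1/M$ for each candidate.

Put $\Lambda=8K+1$ and $\rho=2^{12}\Lambda K$. The *level* of $x$ is $h(x)$ if $x$ is rising and $\Lambda h(x)$ if it is falling. Let $U(\theta)$ be the set of variables of level below $\theta$. Put $U_j=U(\rho^{-j})$ for $j\ge0$, and $U_{-1}=V$. We prove by induction that
$$\operatorname{sav}(U_j)\le K2^{-j},\qquad \operatorname{tot}(U_j)\le K^22^{-j}.\tag{2}$$
For $j\le0$ this follows from $\operatorname{tot}(V)\le K$.

Assume (2) up to some $j\ge0$. Let $\theta=\rho^{-j-1}\exp(\xi)$, with $\xi$ uniform in $[0,4]$. Then $\theta<64\rho^{-j-1}<1$, so $s\notin U(\theta)$. We divide the arcs contributing to $\operatorname{in}(U(\theta))$ into three groups.

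*Inner arcs with tail and anchor in $U_j$.* Such an arc $e=ab$ can contribute only if $h(a)>h(b)>0$. It then enters $U(\theta)$ with probability at most $\frac14\ln(h(a)/h(b))$, so its expected contribution is at most $\mu(e)/4$. The expected total is at most $K2^{-j}/4$.

*Cross arcs with tail in $U_j$.* If such an arc $e=ab$ enters $U(\theta)$, then $h(a)>\Lambda h(b)$, so $h(b)\le\mu(e)/(8K)$. The total is at most $K2^{-j}/8$.

*Arcs whose tail or anchor lies outside $U_j$.* Let $ab$ be such an arc entering $U(\theta)$. Let $x\notin U_j$ be its tail or anchor, and choose $0\le i\le j$ with $x\in U_{i-1}\setminus U_i$. Then $h(x)\ge\rho^{-i}/\Lambda$ and $h(b)<\theta\le h(x)/2$.

The arc or its anchor therefore contributes a term of at least $\rho^{-i}/(2\Lambda)$ to $\operatorname{tot}(U_{i-1})$, and different arcs account for different terms. By (2), there are at most $4\Lambda K^2(\rho/2)^i$ such arcs for each $i$. Their total contribution is at most
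$$64\rho^{-j-1}\cdot 8\Lambda K^2(\rho/2)^j=K2^{-j}/8.$$

Adding the three groups, some choice of $\theta$ has $\operatorname{in}(U(\theta))\le K2^{-j-1}$. Both $\operatorname{sav}$ and $\operatorname{tot}$ are monotone, and $U_{j+1}\subseteq U(\theta)$. So (1) gives (2) for $j+1$.

Now take $J=\lceil\log_2(2K^2)\rceil$, so that $\operatorname{tot}(U_J)\le1/2$. At most $M/2$ candidates have their anchor in $U_J$. Every other candidate contributes at least $\rho^{-J}/\Lambda$ to $\operatorname{tot}(V)$. Hence $M\le2K\Lambda\rho^J$. ∎

*Proof of Theorem 2.* Return to the original variables. Declare the candidates and the constraints violated by $\varphi$ exceptional. Replace every other constraint $y\wedge(u\to v)$ by a soft implication $u\to v$ and a hard unit $y$. This creates no new solutions, and by Lemma 9 it preserves those whose set of flips is minimal.

All non-exceptional constraints are now guarded. Lemmas 1 and 10 give a compression of size $k^{O(\log k)}$ into NP. By Fact 2 the output can be reduced back to MinCSP(Γ₀). ∎

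## 7 Edge Dominating Set

We arrange the input instances in a table, as in Dell and Marx [DM12]. Vertex cover choices pick out a cell, and a matching condition tests the instance stored there.

*Proof of Theorem 3.* Take $t$ CNF formulas, each with $n$ variables and $m\ge1$ clauses. Repeating formulas if necessary, write $t=b^3$ and index them as $F_{i,j,l}$ with $i,j,l\in[b]$.

We construct a graph $G'$ and an independent set $H$ of *slots*. Each slot is joined to some vertices of $G'$ and to a private pendant vertex. Put $k=|H|$.

An edge dominating set of size at most $k$ consists of exactly one edge at each slot. So one exists if and only if some vertex cover $C$ of $G'$ can be matched into $H$. Giving a group of vertices *quota* $r$ means joining them all to $r$ private slots. At most $r$ of them can then lie in $C$.

The graph $G'$ has the following vertices, where $a\in[m]$ and $\ell$ ranges over the literals.

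- Row vertices $r_1,\dots,r_b$ with quota $b-1$, and column vertices $g_1,\dots,g_b$ with quota $b-1$.
- Layer vertices $w_1,\dots,w_b$ with quota 1. For each variable, two literal vertices $v_\ell,v_{\neg\ell}$ with quota 1.
- Blockers $d'_{j,a}$, each adjacent to $g_j$ and joined to a single slot $d_{j,a}$.
- Blockers $e'_{l,\ell,a}$, each adjacent to $w_l$ and $v_\ell$ and joined to a single slot $e_{l,\ell,a}$.
- Clause vertices $c_{i,j,a}$, each adjacent to $r_i$. The slots of $c_{i,j,a}$ are $d_{j,a}$ and every $e_{l,\ell,a}$ such that $\ell$ occurs in clause $a$ of $F_{i,j,l}$.

Thus $k=O(bnm)$.

Suppose $F_{i,j,l}$ has a satisfying assignment. Let $C$ contain:

- all row and column vertices except $r_i$ and $g_j$;
- the vertex $w_l$ and the vertices of the true literals;
- all clause vertices of row $i$, and all blockers $d'_{j,a}$ of column $j$;
- all blockers $e'_{l',\ell,a}$ except those with $l'=l$ and $\ell$ true.

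This is a vertex cover of $G'$ that respects the quotas. Match each blocker in $C$ to its slot, and match $c_{i,j',a}$ to $d_{j',a}$ for $j'\ne j$. Match $c_{i,j,a}$ to $e_{l,\ell,a}$, for a true literal $\ell$ of its clause.

Conversely, let $C$ be a vertex cover matched into $H$. The quotas give some $r_i\notin C$ and some $g_j\notin C$. So every $c_{i,j,a}$ lies in $C$, and every slot $d_{j,a}$ is taken by its blocker. Each $c_{i,j,a}$ must then use a slot $e_{l,\ell,a}$. The blocker of that slot is outside $C$, which forces $w_l,v_\ell\in C$. By the quotas, $l$ is the same for all $a$, and the literals used are consistent. Hence $F_{i,j,l}$ is satisfiable.

Fact 6 with $d=3$ gives the first assertion. For the second, suppose a kernel has $O(k^{2-\varepsilon})$ vertices and parameter $k'=O(k)$. Compute a maximal matching in it. If the matching has more than $2k'$ edges, reject. Otherwise its endpoints form a vertex cover of size $O(k)$, and their adjacency vectors encode the graph in $O(k^{3-\varepsilon})$ bits. ∎

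## 8 Conclusions and open questions

For Boolean MinCSP, representative sets and cut covering account for every polynomial kernel that exists, assuming NP ⊄ coNP/poly. Outside their reach there is a fixed language whose kernel size is superpolynomial but quasi-polynomial. For Edge Dominating Set, no method can improve the exponent in the size of the known kernel.

**Questions: the finer classification.** Which Boolean languages have quasi-polynomial kernels? Theorem 2 treats only one language from Case 3b. The optimal exponents on the polynomial side also remain to be determined.

**Questions: derandomization.** Our kernels use randomness only through gammoid representations and cut covering. The methods of Koana and Kumabe [KK26] are a natural route to a deterministic version of Theorem 1, but we have not carried this out.

**Questions: beyond the Boolean domain.** We do not resolve the questions of [Wah24] on Directed Multiway Cut with deletable terminals or on weighted matching-mimicking networks. Since a splitter needs only a few local properties, it may be useful for lower bounds on other cut problems.
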